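\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\CX}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal low rank tomography from almost unentangled measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a density matrix of rank at most $r$ on $d$ qubits from measurements on individual copies. In dimension $n=2^d$, the optimal number of copies for trace norm error $\varepsilon$ is of order $nr^2/\varepsilon^2$, a rate that goes back to work of Kueng, Rauhut and Terstiege. For mixed states, the known protocols that reach it apply entangling gates throughout the system. We show that almost all of this entanglement can be replaced by classical feed-forward. If $r/\gamma\le n^c$, then $O(nr^2/\gamma)$ copies suffice for infidelity $\gamma$, with all but $O(\log r+\log\log(1/\gamma))$ qubits of each copy measured in Pauli bases. The number of copies is optimal among all single-copy protocols, the number of entangling gates per copy does not depend on $d$, and the reconstruction takes time polynomial in $n$. With single-qubit measurements alone, $2^{O(r)}n\log^5(1/\gamma)/\gamma$ copies suffice if $(r/\gamma)^r\le n^c$. For fixed rank this matches, up to the logarithm, what arbitrary joint measurements on all copies achieve. Finally, we prove a lower bound which shows that the exponential factor cannot be avoided, and that joint measurements on $\log r-O(\log\log r)$ qubits are necessary for the optimal rate in infidelity.
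\end{abstract}

\maketitle

\section{Introduction}

\subsection{The tomography problem}

A system of $d$ qubits is described by a \emph{state}, that is, a positive semidefinite matrix $\rho\in\BC^{n\times n}$ of trace one, where $n=2^d$. A measurement is given by a positive operator-valued measure (POVM), a family of positive semidefinite matrices $M_j$ with sum $\id$. It consumes one copy of $\rho$ and returns $j$ with probability $\tr(M_j\rho)$. \emph{Quantum state tomography} asks for an estimate $\rho^\sharp$ of $\rho$ from as few copies as possible.

We write $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|$ for the Euclidean norm of a vector. The error is measured either in the trace norm $\|\rho-\rho^\sharp\|_1$ or by the \emph{infidelity} $1-F(\rho,\rho^\sharp)$, where $F(\rho,\tau)=\|\rho^{1/2}\tau^{1/2}\|_1^2$. The two are related by
\begin{equation}\label{eq:FvdG}
\|\rho-\rho^\sharp\|_1\le 2\sqrt{1-F(\rho,\rho^\sharp)}.
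\end{equation}
We say that a protocol \emph{recovers rank $r$ states with infidelity $\gamma$} if, for every $\rho$ of rank at most $r$, it outputs with probability at least $0.9$ a state $\rho^\sharp$ with $1-F(\rho,\rho^\sharp)\le\gamma$. Throughout, $\log$ is the logarithm to base $2$, and $c,C,c_1,C_1,\dots$ are positive absolute constants.

\subsection{Low rank tomography}

Kueng, Rauhut and Terstiege \cite{KRT} proved that matrices of rank $r$ can be recovered stably from $O(nr)$ Gaussian rank one measurements. As explained in \cite{HHJWY}, their result implies that $O(nr^2/\varepsilon^2)$ copies, measured one at a time, suffice for trace norm error $\varepsilon$. This is optimal even if the measurements are chosen adaptively \cite{NZ}. For infidelity $\gamma$, nonadaptive measurements of mixed states need about $nr^2/\gamma^2$ copies \cite{HHJWY}, while the adaptive protocol of \cite{CHLLS} uses $O(nr^2\log^2(r/\gamma)/\gamma)$. Arbitrary joint measurements on all copies still need $\Omega(nr/\gamma)$ \cite{Yuen}.

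These upper bounds use unstructured measurements on all of $\BC^n$. Already in \cite[Section~3]{KRT}, the aim was to replace them by measurements that an experiment can carry out, and approximate $4$-designs were proposed for this purpose. By now it is known that $2$-designs \cite{GKKT}, and even circuits of depth $O(\log d)$ \cite{CK}, give trace norm error $\varepsilon$ from $O(nr^2\log n/\varepsilon^2)$ copies; see also \cite{Zhao}. These circuits still apply entangling gates to every qubit.

Without entangling gates, the bound of \cite{GKKT} for Pauli bases is $O(3^d\,d\,r^2/\varepsilon^2)$, which exceeds the optimal rate by a factor exponential in $d$. For states of full rank an exponential loss is unavoidable \cite{ADLY}. Grewal, Gupta, He, Sen and Singhal \cite{GGHSS} asked whether optimal tomography of pure states needs entanglement within each copy. They showed that Pauli bases suffice, up to logarithmic factors. As discussed in \cite[Appendix~A]{CK}, their approach does not directly extend to mixed states.

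\subsection{Local measurements with feed-forward}

We quantify the entanglement in a measurement by the number of qubits that are measured together.

\begin{definition}[\emph{$b$-local protocol}]\label{def:local}
A measurement of one copy is \emph{$b$-local} if it proceeds in steps, each of which applies a POVM with finitely many outcomes to at most $b$ qubits and then discards these qubits. The choice of the qubits and of the POVM may depend on the outcomes of the earlier steps. A protocol is \emph{$b$-local} if it measures the copies one after the other by $b$-local measurements, which may depend on random numbers and on all previous outcomes.
\end{definition}

Thus a $1$-local protocol uses only single-qubit measurements and classical control. A measurement in a \emph{Pauli basis} measures each qubit in the eigenbasis of one of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$.

Measurements of this kind have been useful for certifying a \emph{known pure} state. Measuring all but a few qubits and then examining the remaining ones is the approach of \cite{HPS,CLSW}, and the power of feed-forward for certification was shown in \cite{GHO}. We use such measurements to learn an unknown mixed state.

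\section{Main results}

\subsection{Recovery with one small joint measurement}

Our first result attains the optimal rate with a joint measurement whose size does not depend on the number of qubits.

\begin{theorem}\label{Th1}
Let $0<\gamma\le1/2$ and $r/\gamma\le n^{c_1}$. There is a protocol that recovers rank $r$ states with infidelity $\gamma$ from
\[
m\le C_1\,\frac{nr^2}{\gamma}
\]
copies. On each copy, it measures all but at most
\[
b\le C_2\log\bigl(2r\log(1/\gamma)\bigr)
\]
qubits in a Pauli basis. It then measures the remaining qubits in an orthonormal basis that depends on the outcome. The classical computation consists of polynomially many (in $n$) arithmetic operations and spectral decompositions.
\end{theorem}

By \eqref{eq:FvdG} and the lower bound of \cite{NZ}, for $\gamma$ below an absolute constant the number of copies is optimal up to a constant factor among all single-copy protocols. There is no logarithmic factor, in contrast to \cite{CHLLS,CK}. No assumption is made on the eigenvectors or on the nonzero eigenvalues of $\rho$.

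\subsection{Recovery with single-qubit measurements}

The joint measurement can be removed altogether, at a cost that depends on the rank.

\begin{theorem}\label{Th2}
Let $0<\gamma\le1/2$ and $(r/\gamma)^r\le n^{c_2}$. There is a $1$-local protocol that recovers rank $r$ states with infidelity $\gamma$ from
\[
m\le C_3^{\,r}\,\frac{n\log^5(1/\gamma)}{\gamma}
\]
copies. On each copy, it measures all but $O(r)$ qubits in a Pauli basis, and the remaining qubits in a product basis that depends on the outcome.
\end{theorem}

For every fixed rank, this is within a factor $O(\log^5(1/\gamma))$ of the lower bound \cite{Yuen} for arbitrary joint measurements on all copies. In this range of accuracies, nearly optimal tomography of bounded rank states therefore needs no entanglement, either between the copies or within them.

\subsection{A lower bound}

For growing rank some entanglement is necessary.

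\begin{theorem}\label{Th3}
Let $n\ge64$, $2\le r\le n/2$, $0<\gamma\le1/20$ and $b\ge1$. Every $b$-local protocol that recovers rank $r$ states with infidelity $\gamma$ uses
\[
m\ge c_3\,\frac{n}{r\gamma}\,\min\Bigl\{2^{\,r/(84\cdot2^b)},\ \frac1\gamma\Bigr\}
\]
copies.
\end{theorem}

Taking $b=1$ and $\gamma=2^{-r}$ shows that the factor $C_3^{\,r}$ in Theorem~\ref{Th2} cannot be replaced by $2^{o(r)}$.

\section{Applications}

\subsection{Recovery in trace norm}

A unitary on $b$ qubits is a product of $O(4^b)$ one- and two-qubit gates \cite{SBM}. Theorems~\ref{Th1} and~\ref{Th2} with $\gamma=\varepsilon^2/4$, together with \eqref{eq:FvdG}, give the following.

\begin{corollary}
Let $0<\varepsilon\le1/2$ and $r/\varepsilon\le n^c$. States of rank at most $r$ can be recovered with trace norm error $\varepsilon$, with probability at least $0.9$, from $O(nr^2/\varepsilon^2)$ copies, using $(2r\log(1/\varepsilon))^{O(1)}$ two-qubit gates per copy. If $(r/\varepsilon)^r\le n^c$, then $2^{O(r)}n\log^5(1/\varepsilon)/\varepsilon^2$ copies suffice without any two-qubit gate.
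\end{corollary}

In this range, the rate obtained from the Gaussian measurements of \cite{KRT} is thus reached with a number of entangling gates per copy that is independent of the size of the system.

\subsection{The entanglement needed for optimal tomography}

Theorems~\ref{Th1} and~\ref{Th3} determine the necessary size of the joint measurements up to a constant factor.

\begin{corollary}
Fix $s\ge3$, let $r$ be large in terms of $s$, let $\gamma=r^{-s-2}$, and suppose $r/\gamma\le n^{c_1}$. There is an $O_s(\log r)$-local protocol that recovers rank $r$ states with infidelity $\gamma$ from $O(nr^2/\gamma)$ copies. Every $b$-local protocol that does so from at most $nr^s/\gamma$ copies has $b\ge\log r-\log\log r-O_s(1)$.
\end{corollary}

Indeed, for such a protocol Theorem~\ref{Th3} forces $2^{r/(84\cdot2^b)}\le r^{s+1}/c_3$.

\begin{remark}
Some restriction on $\gamma$ is needed in Theorem~\ref{Th2} when $r\ge4$. Let $P$ project onto the symmetric subspace of two qubits and put $\rho_t=(1-t)P/3+t(\id-P)$, with the other qubits in a fixed pure product state. Then $F(\rho_0,\rho_t)=1-t$. Every unit product vector $a$ on two qubits has $a^*Pa\ge1/2$, so the likelihood ratio of any outcome of a $1$-local measurement lies in $[1-t,1+2t]$. Each copy contributes relative entropy $O(t^2)$, and $\Omega(\gamma^{-2})$ copies are necessary.
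\end{remark}

\subsection{Outlook}

The results are asymptotic. The exponents $c_1,c_2$ given by our proofs are small, the other constants are large, and we have not optimized them. We treat only states of exactly low rank, and we make no claim about the running time in Theorem~\ref{Th2}. Theorem~\ref{Th3} concerns infidelity. We do not know whether $1$-local protocols can reach trace norm error $\varepsilon$ from $n\,\mathrm{poly}(r)/\varepsilon^2$ copies.

\section{Proofs}

The protocols search for a subspace of dimension $O(r)$ that carries almost all of the trace of $\rho$. Given a candidate $S$, we measure all but a few qubits. On the remaining ones we look only at directions orthogonal to what is left of $S$. This removes the noise caused by the part of $\rho$ that is already known, an idea used with global measurements in \cite{CHLLS}. Each such experiment rules out many directions. An entropy inequality shows that, whichever directions are still in doubt, some experiment rules out a fixed fraction of them, until only $n\cdot(\gamma/r)^{O(1)}$ are left. From there Pauli measurements are cheap enough to produce a better candidate.

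We identify a subspace with its orthogonal projector. In the proofs of the upper bounds we increase $r$ to a power of two, write $\rho=VV^*$ with $V\in\BC^{n\times r}$, and put
\[
\delta(W)=\tr\bigl((\id-W)\rho\bigr)=\|(\id-W)V\|_2^2 .
\]
Every experiment uses fresh copies, and estimates for it are conditional on the earlier ones.

We first recall two facts about the von Neumann entropy $\ent(\tau)=-\tr(\tau\log\tau)$. The relative entropy $\ent(\tau\|\tau')$ does not increase under quantum channels, and for a pinching $\Delta$ it satisfies $\ent(\tau\|\Delta\tau)=\ent(\Delta\tau)-\ent(\tau)$; see \cite{Watrous}. Moreover, if $\Delta^{(1)}$ and $\Delta^{(3)}$ dephase each of $b$ qubits in the eigenbasis of $\sigma_1$ and $\sigma_3$, respectively, then every state $\tau$ on these qubits obeys the uncertainty relation \cite{BCCRR}
\begin{equation}\label{eq:UR}
\ent(\Delta^{(1)}\tau)+\ent(\Delta^{(3)}\tau)\ge b+\ent(\tau).
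\end{equation}

A \emph{$b$-setting} consists of a set of $b$ qubits and a Pauli basis of the other qubits. For a vector $x$ of that basis let $P_x=xx^*\otimes\id$. For a state $\omega$ put $p_x=\tr(P_x\omega)$ and, if $p_x>0$, $\omega_x=P_x\omega P_x/p_x$. We regard $\omega_x$ as a state on $b$ qubits. The following lemma says that a nearly maximally mixed state stays nearly maximally mixed on a small block, even when \emph{all} other qubits are measured.

\begin{lemma}\label{lem:entropy}
Let $1\le b\le d$ and let $\omega$ be a state with $\ent(\omega)\ge d-K$. There is a $b$-setting such that
\[
\sum_xp_x\bigl(b-\ent(\omega_x)\bigr)\le\frac{4bK}{d}.
\]
It can be chosen from a list of at most $dn$ settings that does not depend on $\omega$.
\end{lemma}

\begin{proof}
Fix $q=\lfloor d/b\rfloor$ disjoint blocks of $b$ qubits. For $s\in\{1,3\}^q$, let $\Delta_i$ act as $\Delta^{(s_i)}$ on block $i$, and let $\Delta_0$ dephase the leftover qubits in the eigenbasis of $\sigma_3$. These pinchings commute. Write $\Delta_{<i}$, $\Delta_{>i}$ and $\Delta_{\ne i}$ for their products over the indicated indices in $\{0,\dots,q\}$. Monotonicity under $\Delta_{>i}$ gives, for $i\ge1$,
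\[
E_i(s):=\ent(\Delta_{\ne i}\omega\,\|\,\Delta_i\Delta_{\ne i}\omega)
\le\ent(\Delta_i\Delta_{<i}\omega)-\ent(\Delta_{<i}\omega).
\]
The right hand sides telescope, so $\sum_{i=1}^qE_i(s)\le d-\ent(\Delta_0\omega)\le K$.

Consider the setting that keeps block $i$ and measures the other qubits according to $s$. For it we have $E_i(s)=\sum_xp_x\bigl(\ent(\Delta_i\omega_x)-\ent(\omega_x)\bigr)$, and neither $p_x$ nor $\omega_x$ depends on $s_i$. By \eqref{eq:UR}, the average of $E_i(s)$ over the two values of $s_i$ is at least $\frac12\sum_xp_x(b-\ent(\omega_x))$. Hence for some pair $(i,s)$ the sum in the lemma is at most $2K/q\le4bK/d$.
\end{proof}

Next we describe how measurements are used to rule out directions.

\begin{definition}[\emph{Probe}]
Let $(Q_x)_{x\in\CX}$ be mutually orthogonal projectors. A \emph{probe of variance $\Lambda$} for $(Q_x)$ is a measurement of one copy that returns either nothing, or a label $x$ together with a Hermitian matrix $Y$. For every state $\rho$, the label $x$ has probability $\pi_x=\tr(Q_x\rho)$, and
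\[
\BE[Y\mid x]=\rho_x:=\frac{Q_x\rho Q_x}{\pi_x},\qquad
\BE\bigl[|v^*Yu|^2\mid x\bigr]\le\Lambda\|Q_xu\|^2\|Q_xv\|^2\quad(u,v\in\BC^n).
\]
\end{definition}

We need two probes, which are constructed in Lemma~\ref{lem:probes} in the appendix. For the projectors $P_x$ of a $j$-setting there is a probe of variance $2^{4j/5}$ that uses only Pauli bases. For arbitrary subspaces $Q_x\subset P_x$ of a $b$-setting there is a probe of variance $14$ that uses one joint measurement on the $b$ qubits.

\begin{lemma}\label{lem:spectral}
Let a probe of variance $\Lambda$ be given and put $B=\sum_xQ_x$. Let $W$ be a subspace whose dimension $R$ is a positive multiple of $16$, and let $m,g>0$. From an expected number of $m$ copies one can compute a subspace $Q\subset W$ of dimension $7R/8$ such that
\[
\BE\|QBV\|_2^2\le9r\Bigl(\tr(B\rho)+g+\frac{|\CX|}m\Bigr)\Bigl(\sqrt{\frac{\Lambda R}{mg}}+\zeta\Bigr).
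\]
Here $\zeta=0$ if $r|\CX|\le R/16$, and $\zeta=\frac{16}R\sum_x\|Q_xWQ_x\|_\infty$ otherwise.
\end{lemma}

\begin{proof}
Apply the probe to a Poisson number of copies with mean $m$. The data belonging to different labels are then independent, and the number $n_x$ of occurrences of $x$ is Poisson with mean $\lambda_x=m\pi_x$. Put $t_x=mg\tr(Q_xW)/R$. Labels with $t_x=0$ or $\pi_x=0$ contribute nothing to $WBV$ and are omitted below. Let $Y_x$ be the sum of the matrices returned with label $x$, divided by $n_x+t_x$, and set
\[
\widehat X=\sum_xWY_xW,\qquad X=\BE\widehat X,\qquad E=\widehat X-X.
\]
We view these as operators on $W$. Let $Q$ be spanned by the $7R/8$ eigenvectors of $\widehat X$ whose eigenvalues are smallest in absolute value.

\emph{The mean.} We have $X=\sum_xh_xW\rho_xW$, where by Jensen's inequality
\[
1\ge h_x=\BE\frac{n_x}{n_x+t_x}=\lambda_x\,\BE\frac1{n_x+1+t_x}\ge\frac{\lambda_x}{\lambda_x+1+t_x}.
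\]
Consequently $\sum_x\pi_x/h_x\le w:=\tr(B\rho)+g+|\CX|/m$. For $u\in W$, the Cauchy--Schwarz inequality gives
\[
\|V^*Bu\|^2\le\Bigl(\sum_x\frac{\pi_x}{h_x}\Bigr)\Bigl(\sum_x\frac{h_x}{\pi_x}\|V^*Q_xu\|^2\Bigr)\le w\,u^*Xu .
\]
Hence
\begin{equation}\label{eq:dom}
WBV=\sqrt w\,X^{1/2}Z\quad\text{for some }Z\in\BC^{n\times r}\text{ with }\|Z\|_\infty\le1 .
\end{equation}
Moreover, $X$ has rank at most $r|\CX|$ and trace at most $\sum_x\|Q_xWQ_x\|_\infty$. So its $(R/16+1)$-th largest eigenvalue is at most $\zeta$.

\emph{The noise.} We have $n_x/(n_x+t_x)^2\le1/(4t_x)$ and
\[
\operatorname{Var}\frac{n_x}{n_x+t_x}\le\BE\frac{t_x^2(n_x-\lambda_x)^2}{(n_x+t_x)^2(\lambda_x+t_x)^2}\le\frac{\lambda_x}{(\lambda_x+t_x)^2}\le\frac1{4t_x}.
\]
Conditioning on $n_x$ therefore shows that $v^*Y_xu$ has variance at most $\Lambda\|Q_xu\|^2\|Q_xv\|^2/t_x$. Sum over $x$ and over $v$ in an orthonormal basis of $W$. For $u\in W$ this yields
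\begin{equation}\label{eq:noise}
\BE\|Eu\|^2\le\sum_x\frac{\Lambda\tr(Q_xW)}{t_x}\|Q_xu\|^2\le\nu^2\|u\|^2,\qquad\nu^2:=\frac{\Lambda R}{mg}.
\end{equation}
In particular $\BE\|E\|_2^2\le R\nu^2$. The norm $\|Q\widehat X\|_\infty$ is the $(R/8+1)$-th singular value of $\widehat X$. By Weyl's inequality it is at most $\zeta+4\|E\|_2/\sqrt R$. With $\tau=\nu+\zeta$ we obtain $\BE\|Q\widehat X\|_\infty^2\le16\tau^2$.

\emph{Conclusion.} The matrix $U=(X+\tau)^{-1}WBV$ is not random, and \eqref{eq:dom} gives $\|U\|_2^2\le wr/(4\tau)$. Since
\[
QBV=Q\widehat XU-QEU+\tau QU,
\]
Minkowski's inequality and \eqref{eq:noise} give $\BE\|QBV\|_2^2\le(6\tau)^2\|U\|_2^2\le9wr\tau$.
\end{proof}

Different experiments rule out directions that need not be orthogonal to each other. We record the directions still in doubt in a matrix $0\preceq D\preceq\id$, and we update it so that the errors only add up. Here $(\cdot)_+$ denotes the positive part of a Hermitian matrix.

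\begin{lemma}\label{lem:update}
Let $0\preceq H_j\preceq\id$, $D_0=\id$ and $D_j=(\id-H_j)D_{j-1}(\id-H_j)$.
\begin{enumerate}
\item[(i)] For $\theta\ge0$,
\[
\tr(D_j-\theta)_+\le\tr(D_{j-1}-\theta)_+-\tr\bigl(H_j(D_{j-1}-\theta)_+\bigr).
\]
\item[(ii)] If $W$ is spanned by the eigenvectors of $D_J$ with eigenvalue above $1/2$, then
\[
\delta(W)\le6\Bigl(\sum_{j=1}^J\sqrt{\tr(H_j\rho)}\Bigr)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_j-\theta\preceq(\id-H_j)(D_{j-1}-\theta)_+(\id-H_j)$ and $(\id-H_j)^2\preceq\id-H_j$. This gives (i). For (ii), let $f_j=\|(\id-D_j)^{1/2}V\|_2$ and $h_j=\sqrt{\tr(H_j\rho)}\ge\|H_jV\|_2$. From
\[
\id-D_j=2H_j-H_j^2+(\id-H_j)(\id-D_{j-1})(\id-H_j)
\]
we get $f_j^2\le2h_j^2+(f_{j-1}+h_j)^2\le(f_{j-1}+\sqrt3h_j)^2$. Finally, $\id-W\preceq2(\id-D_J)$.
\end{proof}

We now reduce both upper bounds to a single task. Let $g_0$ be the power of two in $(\gamma/480,\gamma/240]$, and put
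\[
K=\lceil5\log(r/g_0)\rceil=O(\log(r/\gamma)).
\]

\begin{proposition}\label{prop:reduction}
Let $\gamma\le1/2$, $r/\gamma\le n^c$ and $N\ge nr^2$. Suppose that for every $g\in[g_0,1]$ and every subspace $S$ of dimension at most $8r$ there is a procedure that uses an expected number of at most $N/g$ copies and returns a subspace $W$ with
\begin{equation}\label{eq:goal}
\dim W\le2^{-K}n,\qquad\BE\,\delta(W)\le\frac{\delta(S)+g}8 .
\end{equation}
Then rank $r$ states can be recovered with infidelity $\gamma$ from $O(N/\gamma)$ copies, using only these procedures and measurements in Pauli bases.
\end{proposition}

The first part of the proof works with blocks of growing size, as does the pure state algorithm of \cite{GGHSS}.

\begin{proof}
Let $W$ be the output for $(S,g)$, enlarged to dimension $2^{-K}n$. We shrink it in steps $i=0,1,\dots$, for as long as its dimension $R=2^{-K}8^{-i}n$ is at least $16r$. In step $i$ we use the Pauli probe of any $j$-setting with $2^j=16rn/R$. Then $B=\id$, $|\CX|=R/(16r)$, and
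\[
|\CX|\le\Lambda R=(16rn)^{4/5}R^{1/5}\le16rn\,2^{-K/5}8^{-i/5}\le16ng\,8^{-i/5}.
\]
Apply Lemma~\ref{lem:spectral} with $m_i=Anr^2/(g(i+1)^2)$ copies, where $A$ is a large constant, and with its parameter $g$ equal to $1$. Replace $W$ by $W-Q$. We have $\zeta=0$ and $|\CX|\le m_i$, so $\delta(W)$ increases in expectation by
\[
\BE\|QV\|_2^2\le27r\sqrt{\Lambda R/m_i}\le108\,A^{-1/2}g\,(i+1)8^{-i/10}.
\]
For large $A$ these terms sum to at most $g/4$. With $O(nr^2/g)$ further copies in expectation, we thus reach a subspace $S'$ of dimension at most $8r$ with
\[
\BE\,\delta(S')\le\frac{\delta(S)+g}8+\frac g4 .
\]
Start from $S=0$ and perform this round for $g=1,\frac12,\dots,2g_0$. By induction, $\BE\,\delta(S)\le g$ at the start of each round. The final subspace satisfies $\BE\,\delta(S)\le g_0$.

Now apply the Pauli probe of the $d$-setting to $n$ copies, and let $\overline Y$ be the mean of the results. Then $\BE\|S(\overline Y-\rho)S\|_2^2\le(8r)^2n^{-1/5}$. Put $\tau=(S\overline YS)_+$. Taking the positive part does not increase the Frobenius distance to $S\rho S$, so
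\[
\BE\|\tau-S\rho S\|_1\le(8r)^{3/2}n^{-1/10}\le g_0/2
\]
if $c$ is small. Output $\rho^\sharp=\tau/\tr\tau$, or any state if $\tau=0$. We use the Bures distance $\beta$, whose properties are recalled in Appendix~\ref{app:bures}. We have $\beta(\tau,S\rho S)^2\le\|\tau-S\rho S\|_1$ and $\beta(S\rho S,\rho)^2\le\delta(S)$, so $\BE\,\beta(\tau,\rho)^2\le3g_0$. Also $\beta(\rho^\sharp,\tau)=|1-\sqrt{\tr\tau}|\le\beta(\tau,\rho)$. Therefore
\[
\BE\bigl(1-F(\rho,\rho^\sharp)\bigr)\le12g_0\le\gamma/20 .
\]
The expected number of copies is $O(N/\gamma)$. We abort if $20$ times this bound is exceeded. By Markov's inequality the total failure probability is at most $0.1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th1}}

We verify \eqref{eq:goal} with $N=O(nr^2)$. Let $A$ be a large constant and let $b\ge32$ be the least even integer with
\[
M:=2^{b/2}\ge ArK^{10}.
\]
This $b$ obeys the bound in the theorem. For small $c_1$ we have $b\le d$, $K\le d/128$ and $2^{-K}n\ge16$. Fix $S$ and $g$, and write $\delta=\delta(S)$.

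\subsubsection{One experiment}
Let $W$ be a subspace of dimension $R=2^{-\ell}n$, where $1\le\ell\le K$. We show how to obtain a matrix $0\preceq H\preceq\id$ with
\begin{equation}\label{eq:step}
\tr(HW)\ge\frac R2,\qquad
\BE\tr(H\rho)\le e_\ell^2:=C(\delta+g)\Bigl(\frac{\ell^62^{-\ell/2}}{\sqrt A}+\frac{\ell^4}{AK^{10}}\Bigr),
\end{equation}
from an expected number of $m_\ell=Anr^2/(g\ell^4)$ copies.

Apply Lemma~\ref{lem:entropy} to $\omega=W/R$. It gives a $b$-setting with $\sum_xp_x(b-\ent(\omega_x))\le b/32$. For $p_x>0$, let $L_x\subset P_x$ be spanned by the image of $S$ under $P_x$ and by the eigenvectors of $\omega_x$ with eigenvalue above $2/M$. Put $Q_x=P_x-L_x$, and $Q_x=0$ if $p_x=0$.

We have $\dim L_x\le8r+M/2\le2^{b/2}$. Pinching $\omega_x$ with respect to $L_x$ and $Q_x$ shows that $\ent(\omega_x)\le1+b-\frac b2\tr(L_x\omega_x)$. It follows that $\sum_xp_x\tr(L_x\omega_x)\le\frac1{16}+\frac2b\le\frac18$. Hence $B=\sum_xQ_x$ satisfies
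\[
\tr(BW)\ge\frac{7R}8,\qquad\sum_x\|Q_xWQ_x\|_\infty\le\frac{2R}M,\qquad\tr(B\rho)\le\delta,
\]
where the last inequality holds because $BS=0$.

Apply Lemma~\ref{lem:spectral} with the probe of variance $14$ for $(Q_x)$, and put $H=BQB$. Since $Q$ has codimension $R/8$ in $W$,
\[
\tr(HW)=\tr\bigl(Q(WBW)^2\bigr)\ge\frac{\tr(BW)^2}R-\frac R8\ge\frac R2 .
\]
We have $|\CX|/m_\ell\le g\ell^4$ and $\zeta\le32/M$. Therefore
\[
\BE\tr(H\rho)=\BE\|QBV\|_2^2\le18r\ell^4(\delta+g)\Bigl(\ell^2\sqrt{\frac{14\cdot2^{-\ell}}{Ar^2}}+\frac{32}M\Bigr),
\]
which proves \eqref{eq:step}.

\subsubsection{Combining the experiments}
Let $\theta_\ell=\ell/(2\ell+2)$ and start with $D=\id$. For $\ell=1,\dots,K$ we run the following phase, with $R=2^{-\ell}n$. As long as $D$ has more than $R$ eigenvalues above $\theta_\ell$, let $W$ be the span of its top $R$ eigenvectors, obtain $H$ as in \eqref{eq:step}, and replace $D$ by $(\id-H)D(\id-H)$.

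At the start of the phase, $D$ has at most $2R$ eigenvalues above $\theta_{\ell-1}$. So $\tr(D-\theta_{\ell-1})_+\le2R$. Before each update we have
\[
(D-\theta_{\ell-1})_+\succeq(\theta_\ell-\theta_{\ell-1})W=\frac W{2\ell(\ell+1)} .
\]
By Lemma~\ref{lem:update}(i), each update lowers $\tr(D-\theta_{\ell-1})_+$ by at least $R/(4\ell(\ell+1))$. The phase thus consists of at most $16\ell^2$ experiments. The expected number of copies in all phases is at most $\sum_\ell16\ell^2m_\ell=O(Anr^2/g)$.

At the end, let $W$ be spanned by the eigenvectors of $D$ with eigenvalue above $1/2>\theta_K$. Then $\dim W\le2^{-K}n$. Pad phase $\ell$ to $16\ell^2$ updates with $H=0$. Lemma~\ref{lem:update}(ii) and Minkowski's inequality give
\[
\BE\,\delta(W)\le6\Bigl(\sum_{\ell=1}^K16\ell^2e_\ell\Bigr)^2\le C'(\delta+g)\bigl(A^{-1/2}+A^{-1}\bigr).
\]
For large $A$ this is at most $(\delta+g)/8$, and Proposition~\ref{prop:reduction} applies.

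The setting in Lemma~\ref{lem:entropy} is found by trying at most $dn$ candidates. The remaining computations are sums, products and spectral decompositions of $n\times n$ matrices, and their number is polynomial in $n$. \qed

\subsection{Proof of Theorem~\ref{Th2}}

Without a joint measurement we cannot project onto the complement of a subspace, but we can test product vectors in that complement. We use the fact that every subspace of $(\BC^2)^{\otimes t}$ of codimension at most $t$ contains a nonzero product vector \cite{Par}. The next lemma makes this quantitative.

\begin{lemma}\label{lem:zeros}
Let $b=2k$, let $L\subset(\BC^2)^{\otimes b}$ have dimension at most $k$, and let $\omega$ be a state on $b$ qubits with $\|\omega-2^{-b}\id\|_1\le1/4$. There is a unit product vector $a\perp L$ with $a^*\omega a\ge2^{-4b-5}$.
\end{lemma}

\begin{proof}
Let $(p_i,q_i)$, $1\le i\le b$, be independent Haar random orthonormal bases of $\BC^2$. Consider the sets $T\subset\{1,\dots,b\}$ with $|T|\ge k$. Their number $J$ is at least $2^{b-1}$. For each such $T$ there is a unit product vector $a_T\perp L$ whose factors outside $T$ are the $p_i$. We choose its other factors $z_{T,i}$, $i\in T$, as measurable functions of $(p_i)_{i\notin T}$. Let $e_T$ have the factors $q_i$ for $i\in T$ and $p_i$ for $i\notin T$. The vectors $e_T$ are orthonormal.

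The $J\times J$ matrix $\Gamma=(e_{T'}^*a_T)$ is triangular, since its entries vanish unless $T'\subset T$. Its diagonal entries are $\prod_{i\in T}q_i^*z_{T,i}$, and each $|q_i^*z_{T,i}|^2$ is uniform on $[0,1]$. So $\BE\ln|\det\Gamma|^2\ge-bJ$. Fix bases with $|\det\Gamma|^2\ge e^{-bJ}$.

The squared singular values of $\Gamma$ sum to at most $J$. The product of any $i$ of them is therefore at most $(J/i)^i\le e^{J/e}$. If at least $J/2$ of them were below $\theta=8^{-b}/4$, we would get $|\det\Gamma|^2\le\theta^{J/2}e^{J/e}<e^{-bJ}$. Since $\Gamma\Gamma^*$ is a compression of $\sum_Ta_Ta_T^*$, we conclude that $\sum_Ta_Ta_T^*\succeq\theta P$ for a projector $P$ of rank at least $J/2\ge2^b/4$. The assumption on $\omega$ gives $\tr(P\omega)\ge1/4-1/8$. Thus some $T$ has $a_T^*\omega a_T\ge2^{-b}\theta/8$.
\end{proof}

We verify \eqref{eq:goal} with $N=2^{O(r)}K^5n$. As $K=O(\log r+\log(1/\gamma))$, this proves the theorem. Put $b=18r$ and $\eta=2^{-4b-5}$. For small $c_2$ we have $4b(K+1)/d\le1/100$. Fix $S$ and $g$, and write $\delta=\delta(S)$.

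\subsubsection{One experiment}
Let $0\preceq D\preceq\id$ with $\tr D>2^{-K-1}n$. We show how to obtain, from $m$ copies, a projector $H$ with
\begin{equation}\label{eq:step2}
\tr(HD)\ge\frac\eta2\tr D,\qquad\BE\tr(H\rho)\le2\cdot8^b\sqrt{n\delta/m}.
\end{equation}

The state $\omega=D/\tr D$ has entropy at least $d-K-1$. Take the $b$-setting from Lemma~\ref{lem:entropy}, and call $x$ \emph{good} if $p_x>0$ and $b-\ent(\omega_x)\le1/50$. By Markov's inequality $\sum_{x\text{ good}}p_x\ge1/2$. By Pinsker's inequality \cite{Watrous}, good labels satisfy $\|\omega_x-2^{-b}\id\|_1\le1/4$.

For good $x$, let $\mathcal Y_x$ be the compact set of unit product vectors $a$ on the $b$ qubits with
\[
x\otimes a\perp S\qquad\text{and}\qquad a^*\omega_xa\ge\eta .
\]
This set is known to the protocol. On it, consider the unknown function
\[
f_x(a)=\|V^*(x\otimes a)\|^2\le\delta_x:=\|P_x(\id-S)V\|_2^2 .
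\]
Apply Lemma~\ref{lem:zeros} to the image under $P_x$ of $S+\operatorname{range}V$, which has dimension at most $9r$. It shows that $f_x$ has a zero in $\mathcal Y_x$.

The matrices $aa^*$ with $a\in\mathcal Y_x$ span a real vector space of some dimension $J_x\le4^b$. Choose $a_{x,1},\dots,a_{x,J_x}\in\mathcal Y_x$ so that the matrices $a_{x,j}a_{x,j}^*$ span a parallelepiped of maximal volume. By Cramer's rule, every $a\in\mathcal Y_x$ satisfies
\[
aa^*=\sum_j\varphi_{x,j}(a)\,a_{x,j}a_{x,j}^*\qquad\text{with }|\varphi_{x,j}(a)|\le1 .
\]
The same relation then holds between the values of $f_x$.

On each copy, measure $x$ and draw $j$ uniformly from $\{1,\dots,4^b\}$. If $x$ is good and $j\le J_x$, measure the remaining qubits in a product basis containing $a_{x,j}$. Let $\widehat f_{x,j}$ be $4^b/m$ times the number of copies that give $x$, $j$ and the outcome $a_{x,j}$. It has mean $f_x(a_{x,j})$ and variance at most $4^b\delta_x/m$. So $\widehat f_x=\sum_j\widehat f_{x,j}\varphi_{x,j}$ satisfies
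\[
\BE\sup_{\mathcal Y_x}|\widehat f_x-f_x|\le8^b\sqrt{\delta_x/m}.
\]
Let $a_x$ minimize $\widehat f_x$ on $\mathcal Y_x$. Since $f_x$ has a zero, $\BE f_x(a_x)\le2\cdot8^b\sqrt{\delta_x/m}$. Let $H$ be the projector onto the span of the orthonormal vectors $x\otimes a_x$ with $x$ good. The first part of \eqref{eq:step2} follows from $a_x\in\mathcal Y_x$, and the second from $\sum_x\sqrt{\delta_x}\le\sqrt{n\delta}$.

\subsubsection{Combining the experiments}
Start with $D=\id$ and update it as in Lemma~\ref{lem:update} until $\tr D\le2^{-K-1}n$. By part (i) with $\theta=0$, each update multiplies $\tr D$ by at most $1-\eta/2$. So $J=\lceil2(K+1)/\eta\rceil$ updates suffice. The subspace $W$ of part (ii) has dimension at most $2^{-K}n$. With $m=\lceil(48J^28^b)^2n/g\rceil$ we obtain
\[
\BE\,\delta(W)\le12J^28^b\sqrt{n\delta/m}\le\frac{\sqrt{\delta g}}4\le\frac{\delta+g}8 .
\]
The number of copies is at most $Jm\le2^{O(r)}K^5n/g$, and Proposition~\ref{prop:reduction} applies. \qed

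\subsection{Proof of Theorem~\ref{Th3}}

Refining a POVM or measuring further qubits can only help a protocol. We may therefore assume that every step uses rank one elements and that all qubits are measured. Given the past and the random numbers, a $b$-local measurement on $l$ qubits is then a POVM $\{w_aaa^*\}$ with unit vectors $a$ and $\sum_aw_a=2^l$. Each $a$ is a tensor product over some partition of the qubits into sets of size at most $b$.

We first show that no such measurement has many outcomes that are almost orthogonal to a random subspace of dimension much larger than $2^b$. Let $\varphi(t)=\min\{1,\max\{2-t,0\}\}$. For $G\in\BC^{2^l\times k}$ put
\[
\Phi_l(G)=\sup\ 2^{-l}\sum_aw_a\,\varphi(\|G^*a\|),
\]
where the supremum runs over all of these $b$-local POVMs.

\begin{proposition}\label{prop:nonull}
If $G$ has independent standard complex Gaussian entries, then $\BE\,\Phi_l(G)\le Ck\,2^{-k/(42\cdot2^b)}$ for every $l$.
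\end{proposition}

\begin{proof}
Let $j=\lfloor k/(14\cdot2^b)\rfloor$. Since $\Phi_l\le1$, we may assume $j\ge1$. Then $k\ge28$ and $2^b\le k$.

\emph{The case $l\le j$.} There are at most $j^j$ partitions. For each of them, form all tensor products of points from $1/(2jk)$-nets of the unit spheres of the factors. The resulting set $\mathcal N$ has at most
\[
j^j(6jk)^{2^{b+1}j}\le k^{7\cdot2^bj}\le k^{k/2}
\]
elements. For a fixed unit vector, $\|G^*a\|^2$ has the Gamma distribution with shape $k$. So $3<\|G^*a\|\le k$ for all $a\in\mathcal N$, except with probability at most
\[
k^{k/2}\Bigl(\frac{9^k}{k!}+2^ke^{-k^2/2}\Bigr)\le C2^{-k}.
\]
Assume that these bounds hold. Let $\mu$ be the maximum of $\|G^*a\|$ over the unit vectors that factor over a given partition. Replacing the factors by net points one at a time changes $\|G^*a\|$ by at most $\mu/(2k)$ in total. This gives first $\mu\le2k$, and then $\|G^*a\|>2$ for all these vectors. Hence $\Phi_l(G)=0$, and $\BE\,\Phi_l\le C2^{-k}$.

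\emph{The case $l>j$.} For a unit vector $u$ on a set $T$ of qubits, let $G_u=(u^*\otimes\id)G$. This is again a standard Gaussian matrix. Conditioning on the first step of the measurement shows that
\[
\Phi_l(G)\le\max_{1\le|T|\le b}\ \sup_u\ \Phi_{l-|T|}(G_u).
\]
The function $\Phi_i$ is $2^{-i/2}$-Lipschitz for the Frobenius norm, because
\[
2^{-i}\sum_aw_a\|E^*a\|\le\Bigl(2^{-i}\sum_aw_a\|E^*a\|^2\Bigr)^{1/2}=2^{-i/2}\|E\|_2 .
\]
Restrict $u$ to a $2^{-l}$-net. The expected error is at most $2^{-(l-b)/2}2^{-l}\,\BE\|G\|_2\le k2^{-l}$. At most $2^l(3\cdot2^l)^{2^{b+1}}$ pairs $(T,u)$ remain. Gaussian concentration for Lipschitz functions and the maximal inequality for subgaussian variables \cite[Theorems~2.5 and~5.5]{BLM} give
\[
\BE\,\Phi_l\le\max_{i<l}\BE\,\Phi_i+k2^{-l}+C2^{-(l-b)/2}\sqrt{2^bl}\le\max_{i<l}\BE\,\Phi_i+C'k\,2^{-l/3}.
\]
Summing over $l>j$ yields $\BE\,\Phi_l\le C''k\,2^{-(j+1)/3}$, as claimed.
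\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
We hide a weak pure component behind a random background, and bound the Fisher information in the spirit of \cite{GM}. Let $k=r-1$ and $\eta=20\gamma\le1$. Let $G\in\BC^{n\times k}$ be standard Gaussian, and let $Q$ project onto the orthogonal complement of its range. Given $G$, let $u$ be a centered complex Gaussian vector with covariance $Q/n$. The state
\[
\rho=\frac1{1+\eta\|u\|^2}\Bigl(\frac{GG^*}{\|G\|_2^2}+\eta\,uu^*\Bigr)
\]
has rank at most $r$. Let $\xi$ be the gradient of the log-likelihood of all $m$ outcomes with respect to $u$, where the range of $Q$ is regarded as a real Euclidean space. We bound $\BE\|\xi\|^2$ from both sides.

\emph{Upper bound.} The probability of an outcome $a$ is $w_a(\tau_a+z_a)/(1+\eta\|u\|^2)$, where $\tau_a=\|G^*a\|^2/\|G\|_2^2$ and $z_a=\eta|u^*a|^2$. Note that $\|\nabla z_a\|^2\le4\eta z_a$. The contributions of the copies to $\xi$ are martingale differences, each obtained by centering $\nabla\ln(\tau_a+z_a)$. The conditional second moment of each is thus at most
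\[
4\eta\sum_aw_a\frac{z_a}{\tau_a+z_a}\le4\eta\Bigl(n\,\Phi_d(G)+\eta\|G\|_2^2\|u\|^2\Bigr).
\]
Here the fraction was bounded by $1$ if $\|G^*a\|\le1$, and by $\|G\|_2^2z_a$ otherwise. Proposition~\ref{prop:nonull} gives
\begin{equation}\label{eq:fisher}
\BE\|\xi\|^2\le Cmnk\gamma\bigl(2^{-k/(42\cdot2^b)}+\gamma\bigr).
\end{equation}

\emph{Lower bound.} Let $A=Q\rho^\sharp Q$ and $O=A/\tr A$, with $O=0$ if $A=0$. We have $Q\rho Q=\lambda vv^*$, where $v=u/\|u\|$ and $\lambda=\eta\|u\|^2/(1+\eta\|u\|^2)$. The variable $\|u\|^2$ has mean at least $1/2$ and variance at most $1/n$. So with probability at least $3/4$ we have $\|u\|^2\ge1/4$, and then $\lambda\ge4\gamma$. If in addition the protocol succeeds, then
\[
2\gamma\ge\beta(A,\lambda vv^*)^2=\tr A+\lambda-2\sqrt{\lambda\,v^*Av}\ge\lambda(1-v^*Ov),
\]
so that $u^*Ou\ge1/8$. Hence $y:=\BE\,u^*Ou\ge1/16$.

The real coordinates of $u$ have variance $1/(2n)$. Gaussian integration by parts, applied to the vector field $u\mapsto\BE[O\mid G,u]\,u$, gives
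\[
y=\frac1{2n}\,\BE\bigl(2\tr O+\operatorname{Re}(\xi^*Ou)\bigr)\le\frac1n+\frac1{2n}\sqrt{y\,\BE\|\xi\|^2},
\]
where we used $\|Ou\|^2\le u^*Ou$. Since $1/n\le y/4$, it follows that $\BE\|\xi\|^2\ge n^2/8$. Comparing this with \eqref{eq:fisher}, and using $r/2\le k\le r$, completes the proof.
\end{proof}

\section{Appendix}

\subsection{The Bures distance}\label{app:bures}

The Bures distance of positive semidefinite matrices $A,B$ is given by
\[
\beta(A,B)^2=\tr A+\tr B-2\|A^{1/2}B^{1/2}\|_1=\min\{\|X-Y\|_2^2:XX^*=A,\ YY^*=B\}.
\]
It is a metric \cite{BJL}. The second formula shows that $\beta(PAP,PBP)\le\beta(A,B)$ and $\beta(PAP,A)^2\le\tr((\id-P)A)$ for every projector $P$. The Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ gives $\beta(A,B)^2\le\|A-B\|_1$. For states we have $\beta^2=2-2\sqrt F$, and hence $1-F\le\beta^2\le2(1-F)$. See \cite{Watrous} for the Powers--St{\o}rmer inequality and for \eqref{eq:FvdG}.

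\subsection{Two unbiased estimators}

The estimators below are the standard ones from \cite{GKKT,HKP}. We include the variance bounds in the form needed above.

\begin{lemma}\label{lem:probes}
\begin{enumerate}
\item[(i)] For the projectors $P_x$ of a $j$-setting there is a probe of variance $2^{4j/5}$ that measures in a random Pauli basis.
\item[(ii)] For subspaces $Q_x\subset P_x$ of a $b$-setting there is a probe of variance $14$. It measures $x$ and then measures the remaining $b$ qubits in a random orthonormal basis that depends on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Measure $x$, and measure each of the $j$ remaining qubits in an independent, uniformly random Pauli basis, with outcome $a_i\in\BC^2$. Return $Y=xx^*\otimes\bigotimes_iY_i$, where $Y_i=3a_ia_i^*-\id$.

For one qubit with Bloch vector $s$, the matrix $Y_1$ equals $(\id\pm3\sigma_k)/2$ with probability $(1\pm s_k)/6$. Its mean is the state of the qubit, and by linearity $\BE[Y\mid x]=\rho_x$. For $A=\alpha_0\id+\sum_k\alpha_k\sigma_k$ with $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\BC^3$ we get
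\[
\BE|\tr(AY_1)|^2\le|\alpha_0|^2+3\|\alpha\|^2+2|\alpha_0|\,\|\alpha\|\le(2+\sqrt2)\bigl(|\alpha_0|^2+\|\alpha\|^2\bigr)=\kappa\|A\|_2^2,
\]
where $\kappa=1+1/\sqrt2<2^{4/5}$. For $j$ qubits, write $A=(A_{pq})$ in $2\times2$ block form with respect to the first qubit, and let $Y'=\bigotimes_{i\ge2}Y_i$. The one-qubit bound holds for every state, so it applies conditionally on the other outcomes. By induction,
\[
\BE|\tr(A(Y_1\otimes Y'))|^2\le\kappa\sum_{p,q}\BE|\tr(A_{pq}Y')|^2\le\kappa^j\|A\|_2^2 .
\]
Taking $A$ of rank one proves the claim.

(ii) After measuring $x$, measure in a Haar random orthonormal basis of $Q_x$, completed to a basis of $P_x$. If the outcome $a$ lies in $Q_x$, return $x$ and $Y=(k+1)aa^*-Q_x$, where $k=\dim Q_x$. Given the label $x$, the vector $a$ has density $k\,a^*\rho_xa$ with respect to the uniform distribution on the unit sphere of $Q_x$. So $\BE[aa^*\mid x]=(Q_x+\rho_x)/(k+1)$, and $Y$ has mean $\rho_x$. For a unit vector $u\in Q_x$, the uniform average of $|u^*a|^6$ is $6/(k(k+1)(k+2))$. Decomposing $\rho_x$ into pure states and applying H\"older's inequality gives, for unit vectors $u,v\in Q_x$,
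\[
\BE\bigl[|v^*Yu|^2\mid x\bigr]\le2(k+1)^2\,\frac6{(k+1)(k+2)}+2\le14 .\qedhere
\]
\end{proof}

\end{document}
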